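\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathsf{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\So}{\mathsf{S}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[The crossing number of composite knots]{An improved lower bound for the crossing number of composite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10; Secondary 57K30}
\keywords{crossing number, connected sum, bridge position, normal surface}

\begin{abstract}
Write $c(K)$ for the crossing number of a knot $K$. It is conjectured that $c$ is additive under connected sum. We prove that
\[c(K_1\#\cdots\#K_n)\geq\frac16\bigl(c(K_1)+\cdots+c(K_n)\bigr)\]
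for all oriented knots $K_1,\ldots,K_n$. The earlier constants were $1/152$, due to Lackenby, and $1/16$, due to Qiu and Wang.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The crossing number $c(K)$ of a knot $K$ is the least number of crossings in a diagram of $K$. Joining two minimal diagrams gives $c(K_1\#K_2)\leq c(K_1)+c(K_2)$, and an old conjecture says that equality always holds. This has been proved when both summands are alternating \cite{Ka,Mu,Th}, adequate \cite{LT}, or torus knots \cite{Di}. Ito \cite{It} gave a lower bound whose coefficient depends on the braid indices. The first linear bound valid for all knots is due to Lackenby \cite{La}, who showed that the sum of the crossing numbers of the summands is at most $152$ times the crossing number of their connected sum. Qiu and Wang \cite{QW} replaced $152$ by $16$. We replace it by $6$.

\begin{theorem}\label{thm:main}
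For all oriented knots $K_1,\ldots,K_n$,
\[c(K_1\#\cdots\#K_n)\geq\frac16\bigl(c(K_1)+\cdots+c(K_n)\bigr).\]
\end{theorem}

There is a consequence for a satellite knot $K$ with companion $L$. In \cite{La2} Lackenby constructs a knot which has $L$ as a summand and crossing number at most $3\cdot10^{10}c(K)$. Theorem~\ref{thm:main} then gives $c(L)\leq1.8\cdot10^{11}c(K)$.

A recent preprint of Kawauchi \cite{Kaw} announces full additivity, which would supersede Theorem~\ref{thm:main}. We have not been able to verify its argument. The proof of Theorem~1.2 there ends by inferring that a trivial tangle can be made planar, with its ends fixed, because any two of its strings cross an even number of times. A full twist of two strings shows that this inference needs further justification. We therefore treat the conjecture as open.

Our overall plan is Lackenby's: normalize the decomposing surfaces, and draw the summands away from the regions between parallel normal disks. From \cite{QW} we take the use of twice-punctured spheres, closing arcs, and surgery along disks with at most one puncture. The normalization moves are classical; see \cite{Ma}. The gain comes from a different handle structure and from a homological choice of the closing arcs. No result of \cite{La} or \cite{QW} is assumed. All objects are piecewise linear.

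\head{Outline of the proof.} By subadditivity it is enough to treat a prime decomposition $K=K_1\#\cdots\#K_n$ with $n\geq2$. Let $D$ be a minimal diagram of $K$.

\head{Step 1.} We put $K$ in bridge position over $D$, and thicken the projection sphere and the bridge disks to a handle structure. Disjoint submanifolds carrying the $K_i$ can be normalized so that only triangles and quadrilaterals occur at the crossings. After the product regions are removed, $K_i$ lies in a handlebody $H_i$. These handlebodies together pass at most once along each edge of $D$.

\head{Step 2.} The knot $K_i$ consists of prescribed arcs in $H_i$ and of closing arcs on $\partial H_i$. We choose the closing arcs from a chain which completes the prescribed arcs to a null-homologous cycle mod $2$. Then at most two strands pass along each edge, with one kind of exception. The exceptional edges are cut by spheres, and their crossings with other edges can be removed. A local count and an averaging argument give six crossings for each crossing of $D$.

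\head{Organization.} Section~\ref{sec:blocks} contains two cutting lemmas. Sections~\ref{sec:normal} and \ref{sec:core} carry out Step~1. The closing arcs are chosen in Section~\ref{sec:mark}, and the crossings are counted in Section~\ref{sec:count}.

\section{Blocks and surgery}\label{sec:blocks}

Fix $K=K_1\#\cdots\#K_n\subset S^3$, with every $K_i$ nontrivial and prime. Surfaces are transverse to $K$, and their points on $K$ are called \emph{punctures}. The empty set counts as a trivial knot.

\begin{definition}
A \emph{block} is a compact connected $3$-manifold $M\subset S^3$ bounded by spheres, each with zero or two punctures. Its knot $\widehat M$ is obtained from $K\cap M$ by joining the two punctures of each punctured boundary sphere by an embedded arc in that sphere. A circle in $\partial M$ is \emph{meridional} if it separates the two punctures of its sphere.
\end{definition}

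The type of $\widehat M$ does not depend on the arcs. Given disjoint circles in $\partial M$, we choose the arcs to cross each meridional circle once and to miss the others. The circles bound disjoint disks in the balls complementary to $M$.

The first lemma is a version of the $D^2$-surgery of \cite{QW}.

\begin{lemma}\label{lem:surgery}
Let $M$ be a block with $\widehat M$ prime, and let $E$ be a disk with at most one puncture and with $E\cap\partial M=\partial E$. If $E$ lies outside $M$, then adding a neighborhood of $E$ gives a block with the same knot. If $E\subset M$, then one of the two parts of $M$ cut along $E$ is a block with the same knot.
\end{lemma}

\begin{proof}
Every sphere has an even number of punctures. So $\partial E$ is meridional exactly when $E$ is punctured, and the new boundary spheres have zero or two punctures. In the first case the knot changes at most by a finger move along $E$. In the second, cap off $E$ outside $M$. The resulting sphere expresses $\widehat M$ as the connected sum of the knots of the two parts.
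\end{proof}

Now let $\mathcal Q$ be a family of disjoint properly embedded surfaces in a block $M$, each an unpunctured annulus or a twice-punctured disk. Call an annulus meridional if its boundary circles are. Let $X$ be a component of $M$ cut along $\mathcal Q$. Define $A_X$ to be the union of
\begin{itemize}
\item $K\cap X$;
\item an arc joining the punctures in each disk of $\mathcal Q$ in $\partial X$, pushed slightly into $X$;
\item a spanning arc of each meridional annulus of $\mathcal Q$ in $\partial X$.
\end{itemize}
Let $\Pi_X$ be $\partial X$ minus the interiors of the annuli of $\mathcal Q$. Note that the disks of $\mathcal Q$ in $\partial X$ belong to $\Pi_X$.

\begin{lemma}\label{lem:cut}
\begin{enumerate}
\item $S^3$ is obtained from $X$ by attaching a $2$-handle along each annulus of $\mathcal Q$ in $\partial X$, and then one $3$-handle for each component of $\Pi_X$.
\item Each component of $\Pi_X$ contains zero or two endpoints of $A_X$. Joining each such pair by any embedded arc in $\Pi_X$ gives a knot $J_X$, whose type does not depend on the choices.
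\item $\widehat M$ is the connected sum of the knots $J_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cap off the surfaces $Q\in\mathcal Q$ outside $M$ to get disjoint spheres $\Theta_Q$. Each meets $\widehat M$ in an even number of points, and in at most three. Hence the boundary of a disk is not meridional, and the two circles of an annulus are both meridional or both not. The spheres express $\widehat M$ as a connected sum, with one summand for each complementary region.

The region containing $X$ is the union of $X$ and one ball for each component $P$ of $X\cap\partial M$. The knot $\widehat M$ meets $P$ in at most one arc, so the summand of this region has the form described in (2). The ball behind $\Theta_Q$ meets $X$ in $Q$. If $Q$ is an annulus, this ball is a $2$-handle. If $Q$ is a disk, we merge it with the ball of the adjacent $P$. This proves (1).

An arc chosen in (2) lies in the boundary sphere of a $3$-handle, and this sphere meets the rest of the knot only at the ends of the arc. Any two choices are isotopic in that sphere. A change of spanning arc is realized by an isotopy of $\partial X$ preserving $\Pi_X$. This proves (2) and (3).
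\end{proof}

\section{Handle structure and normal form}\label{sec:normal}

Identify $S^3$ minus two points with $S_0\times\mathbb R$, where $S_0$ is a $2$-sphere, and let $D\subset S_0$ be a minimal diagram of $K$. No edge of $D$ joins a crossing to itself. Choose a \emph{bridge point} on each edge which runs from an overcrossing to an undercrossing. These points divide $D$ into overpasses and underpasses. We arrange that $K$ passes vertically through $S_0\times[-1,1]$ at the bridge points. The rest of $K$ consists of \emph{bridges}, which lie above this slab along the overpasses and below it along the underpasses.

Let $U$ be a regular neighborhood of $D$ in $S_0$. Divide it into disks around the crossings and bridge points, separated by thin rectangles. We use the following handles.
\begin{itemize}
\item The $0$-handles are the products of these disks with $[-1,1]$. We call them \emph{crossing boxes} and \emph{bridge boxes}.
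\item The $1$-handles are of two kinds. The \emph{thin handles} are the products of the rectangles with $[-1,1]$, and their cross-sections are \emph{gates}. The \emph{bridge handles} are neighborhoods of the bridges, and their cross-sections are \emph{ports}.
\item The $2$-handles are neighborhoods of the components of $(S_0\setminus U)\times\{0\}$, and of the vertical disks between the bridge handles and $U\times[-1,1]$.
\item The two remaining balls are the $3$-handles.
\end{itemize}
The $2$-handles meet the boundary of a box in \emph{strips}, and the $3$-handles meet it in \emph{lakes}. A gate is \emph{upper} or \emph{lower} according as it lies over an overpass or an underpass. It meets two \emph{rim} strips, at height $0$ on its left and right, and one \emph{middle} strip. The middle strip is on top for an upper gate and on the bottom for a lower gate. A port has one puncture and meets one strip.

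A crossing box has four gates, six strips and four lakes. They are arranged like the faces, edges and vertices of a tetrahedron. A bridge box has an upper and a lower gate, joined by two rim strips. Middle strips join the upper gate to a port on top and the lower gate to a port on the bottom. It has a top lake and a bottom lake, and $K$ crosses it in a vertical segment.

\begin{definition}
A \emph{system} is a family of disjoint blocks $M_1,\ldots,M_n$ with $\widehat{M_i}=K_i$, which miss the $3$-handles, meet the $2$-handles in layers parallel to their cores, and meet each $1$-handle in the product of a part of its cross-section with an interval. Write $\Sigma=\bigcup\partial M_i$. The \emph{complexity} is the pair consisting of the number of layers and the number of components of $\Sigma$ in the $1$-handles, ordered lexicographically.
\end{definition}

Systems exist. Cut $S^3$ along $n-1$ decomposing spheres, shrink the parts to make them disjoint, and remove small balls about the centers of the $3$-handles. Make the boundaries transverse to the cocores of the other handles, and expand neighborhoods of the cocores. This can be done preserving $K$.

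From now on we fix a system of least complexity. The \emph{weight} of a strip is the number of disks of $\Sigma$ in its $2$-handle. If the two rims of a gate have different weights, we call them \emph{heavy} and \emph{light}. Otherwise the gate is \emph{balanced}.

In a bridge box we distinguish three kinds of disks. A \emph{flat disk} is parallel to a neighborhood of one of the two lakes. A \emph{level disk} is horizontal, misses the middle strips, and has one puncture. A \emph{fold} is an unpunctured disk whose boundary is that of a neighborhood of the path which joins the two punctures through the middle strips, the gates and one rim strip. A fold cuts off a ball containing the segment of $K$.

\begin{proposition}\label{prop:normal}
\begin{enumerate}
\item $\Sigma$ meets each gate in arcs joining different strips, and each port in nested arcs around the puncture.
\item $\Sigma$ meets each crossing box in normal triangles and normal quadrilaterals, with at most one type of quadrilateral.
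\item If the gates of a bridge box are balanced, $\Sigma$ meets the box in flat and level disks. Otherwise it meets the box in flat disks and at least one fold, and all folds run along the heavy rim.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1.} There are no circles of $\Sigma$ in a gate or port, since Lemma~\ref{lem:surgery} applied to an innermost one would lower the complexity.

Let $C$ be a box and $S'$ a sphere just inside $\partial C$. It has at most two punctures. So if it meets $\Sigma$, some innermost disk on it has at most one puncture. Repeated use of Lemma~\ref{lem:surgery} makes $\Sigma$ disjoint from $S'$, without raising the complexity. The ball inside $S'$ meets $K$ in at most an unknotted arc, so it contains no $M_i$. If $S'\subset M_i$, we add this ball to $M_i$, which does not change $\widehat{M_i}$. Now $\Sigma\cap C$ consists of disks with at most one puncture, obtained by pushing in disks of $\partial C$. They are determined up to isotopy by their boundary curves.

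\head{Step 2.} Let $\beta$ be an arc across a strip of $C$, with both ends on one curve $\gamma$ of $\Sigma\cap\partial C$ and with interior disjoint from $\Sigma$. It divides one of the disks bounded by $\gamma$ in $\partial C$ into two parts. We claim:
\begin{equation}\tag{$*$}
\text{each of these two parts contains a puncture.}
\end{equation}
Otherwise push an unpunctured part into $C$, keeping $\beta$ fixed and sliding the rest of its boundary on $\Sigma$. Its interior meets $\Sigma$ in circles which bound unpunctured disks in $\Sigma\cap C$, and we remove these by exchanging disks. Now isotope $\Sigma$ across the resulting disk and across the adjacent part of the $2$-handle. This avoids $K$ and lowers the number of layers, a contradiction.

It follows that
\begin{equation}\tag{$**$}
\begin{gathered}
\text{an unpunctured disk in $\partial C$ bounded by a curve of $\Sigma$}\\
\text{contains no arc across a strip with both ends on that curve.}
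\end{gathered}
\end{equation}
Indeed, take a minimal subarc with both ends on a single curve. Since every curve separates $\partial C$, its interior misses $\Sigma$, and it contradicts $(*)$.

Statement (1) follows by applying $(*)$ to outermost arcs. In a crossing box, $(**)$ shows that no curve runs twice along a strip. This gives (2).

\head{Step 3.} Let $C$ be a bridge box, with rim weights $l\leq r$. Its upper gate, top port and the strip between them form a once-punctured disk $G_+$. Define $G_-$ similarly. By (1) and $(*)$, $\Sigma$ meets $G_\pm$ in arcs joining the two rims, and in $f=(r-l)/2$ nested arcs which return to the rim of weight $r$ and enclose the puncture. Let $y_\pm$ be the number of arcs of the first kind which pass above the puncture.

Suppose $f>0$, and let $\gamma$ contain the innermost returning arc of $G_+$. By $(*)$ both punctures lie on one side of $\gamma$. By $(**)$, applied to the other side, $\gamma$ runs only twice along the heavy rim. Every arc in $G_+$ has an end on that rim, so $\gamma$ contains no other arc of $G_+$. Hence it closes up through the innermost returning arc of $G_-$. Thus $y_+=y_-$, and all the disks are flat disks or folds.

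Suppose $f=0$. If $y_+>y_-$, the curve containing the innermost arc of the top port separates the punctures. The ends of that arc are adjacent on the middle strip, which contradicts $(*)$. So $y_+\leq y_-$. There are $y_--y_+$ level disks, and the other disks are flat.
\end{proof}

\section{The core of a block}\label{sec:core}

The arcs of $\Sigma$ divide a gate into rectangles, regions meeting the lakes, and at most one \emph{hexagon}. No block meets a lake.

\begin{definition}
A \emph{piece} of $M_i$ is a component of its intersection with a box which contains a hexagon. The \emph{core} of $M_i$ is the union of its pieces and of the products of its hexagons with intervals in the thin handles.
\end{definition}

By Proposition~\ref{prop:normal}, the pieces are as follows.
\begin{itemize}
\item A crossing box without quadrilaterals contains at most one piece. It has four hexagons and is called a \emph{vertex}.
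\item A crossing box with quadrilaterals contains at most two pieces, each with two hexagons. If the quadrilaterals separate the top lakes from the bottom lakes, these are \emph{straight prisms}, joining opposite gates. Otherwise they are \emph{turning prisms}, joining adjacent gates.
\item A bridge box with folds contains at most one piece, which lies outside the outermost fold. It is also called a \emph{turning prism}.
\item A bridge box with only flat disks contains at most one piece, a \emph{flat piece}. It has two hexagons and contains the segment of $K$.
\item A bridge box with level disks contains at most two pieces, called \emph{caps}. Each lies between a flat disk and a level disk, has one hexagon, and contains a segment of $K$ from a port to $\Sigma$.
\end{itemize}
These counts include the pieces of all the blocks together. At a vertex or a straight prism, the difference of the rim weights is the same at opposite gates, because this is so for each normal disk in the box. In particular, \emph{opposite gates are then both balanced or have their heavy rims on the same side}.

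The frontier $\mathcal Q$ of the core in $M_i$ is made of rectangles joined in chains. A chain either closes up, or ends at two punctured disks in the ports of flat pieces or caps. So $\mathcal Q$ consists of unpunctured annuli and twice-punctured disks, and Lemma~\ref{lem:cut} applies. We call the center circle of an annulus a \emph{closed seam}, and the arc joining the punctures of a disk an \emph{open seam}. The seams cross the boundary of each hexagon three times, once at each strip.

The second assertion below is an analogue of the annular simplifications in \cite{La}.

\begin{proposition}\label{prop:core}
The core of $M_i$ has a component $H$ with $J_H=K_i$. Either no closed seam of $H$ lies in a meridional annulus, or exactly one does and $H$ misses $K$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cut} and primeness, the first assertion follows if $J_X$ is trivial for each component $X$ of the closure of the complement of the core.

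Each component of the intersection of $X$ with a handle is the product of a disk with an interval $I$. Usually it lies between parallel disks of $\Sigma$, and meets $K$ in at most a fiber. The exceptions are the innermost region of a bridge handle and the region inside an innermost fold. In these, the two ends of the product are connected in $\Sigma$ by a rectangle of fibers, which we call \emph{free}, and $K$ is parallel to the midline of that rectangle. The products fit together to make $X$ an $I$-bundle over a compact surface $F$.

Suppose there is a free rectangle. The annulus over the corresponding component of $\partial F$ consists alternately of free rectangles and disks of $\mathcal Q$. So $A_X$ contains a closed curve isotopic to the center of this annulus, and this curve is all of $J_X$. It can be pushed into a sphere of $\Sigma$, so it is trivial.

Suppose there is none. A twisted bundle would contain a properly embedded M\"obius band with boundary in $\Sigma$, and capping this off would give a projective plane in $S^3$. So $X=F\times I$, and $\Pi_X=F\times\partial I$. By Lemma~\ref{lem:cut}, $A_X$ is empty or consists of two fibers. In the latter case we may take $J_X=\partial(\delta\times I)$ for an arc $\delta\subset F$. Again $J_X$ is trivial.

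Now let $Q\subset\partial H$ be a meridional annulus of $\mathcal Q$. It divides $M_i$ into $Z\supset H$ and $Z'$, and $Z'$ contains a layer of a $2$-handle. If $Z$ were bounded by spheres, it would be a block with knot $K_i$. Replacing $M_i$ by $Z$, shrunk slightly from $Q$, would lower the complexity. So $\partial Q$ lies in one sphere of $\partial M_i$, and $Z$ meets that sphere in the unpunctured annulus $Q'$ between the two circles. Thus $Z'$ meets $K$. The torus $Q\cup Q'$ misses $K$ and separates $Z$ from $Z'$, so $Z$ misses $K$. For a second meridional annulus in $\partial H$, the part of $M_i$ behind it would lie in $Z$. It would also meet $K$ by the same argument, which is impossible.
\end{proof}

We fix such a component $H=H_i$ for each $i$, and write $A=A_H$ and $\Pi=\Pi_H$. From now on only the embedding of $H$ matters, and we put it in a standard position.

A vertex or flat piece is its box minus collars of the lakes. A prism contains a disk in the boundary of its box, formed by its two hexagons and a rectangle in the strip which joins them directly. For a prism in a bridge box this strip is the light rim. We shrink the prism within itself to a collar of that disk. Likewise we shrink a cap to a collar of the disk formed by its hexagon and its central parts of the middle strip and port.

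After a further isotopy, which carries $A$ along, $H$ lies in $U\times[-1,1]$ and meets the gates only in hexagons. Each hexagon fills its gate, and the pieces have the following form.
\begin{itemize}
\item A vertex fills its box, and its seams are the center lines of the six strips.
\item A straight prism has three straight seams. The prism joining the upper gates passes once over the one joining the lower gates.
\item A turning prism is the product of a gate with an interval, running from an upper to a lower gate. One rim seam is \emph{fixed}. The other two are \emph{moving}: one goes from the top middle to the other rim, and one from that rim to the bottom middle. In a bridge box the fixed seam is on the light rim. Two turning prisms in a crossing box have disjoint projections.
\item A flat piece has two straight rim seams. Its middle seams are open, and are joined by a vertical segment of $A$.
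\item In a cap the two rim seams join in a U-turn. The middle seam is open, and $A$ continues from its end vertically to an endpoint on the opposite face.
\end{itemize}

If $H$ has a meridional annulus, we must also place its spanning arc. Its seam is a rim seam at some gate, since a seam which always stayed in the middle would follow an overpass or underpass and could not close up. We put the spanning arc across the rim in that thin handle. We regard this handle as one more piece, the \emph{special piece}, with a hexagon at each end.

\section{Markings and closing arcs}\label{sec:mark}

A \emph{side} of a hexagon $h$ is a component of $\partial h\cap\Pi$. A \emph{patch} is a component of the intersection of $\Pi$ with a piece. Thus sides and patches are separated by closed seams but extend across open ones.

We say that $h$ has \emph{type} $k$ if $k$ of its three seams are open. Then $A$ meets $h$ in $k$ points. For $k=0,1,2,3$ there are $3,2,1,1$ sides respectively. In type $1$, the side containing the open seam is \emph{near} and the other is \emph{far}. A hexagon of type $3$ is called a \emph{tube}. The two hexagons of a prism or a flat piece have the same type, and the hexagon of a cap has type $1$ or $3$.

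At a vertex, regard the six seams as the edges of the complete graph on the four lakes. The hexagons correspond to its triangles. We call the vertex a \emph{path vertex} if its open seams form a path $xy,yz,zw$ of length three. Then $xyz$ and $yzw$ have type $2$, while $xyw$ and $xzw$ have type $1$. The path vertex is \emph{degenerate} if $xz$ and $yw$ are parts of the same closed seam of $H$.

\begin{proposition}\label{prop:mark}
One can mark some of the sides in $H$ so that the following hold.
\begin{enumerate}
\item For each patch, the number of its marked sides plus the number of endpoints of $A$ in it is even.
\item A hexagon of type $0$ has zero or two marked sides, one of type $1$ or $3$ has exactly one, and one of type $2$ has none.
\item At least half of the nondegenerate path vertices are \emph{good}, meaning that one of their two marked sides is near and the other is far.
\end{enumerate}
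\end{proposition}

\begin{proof}
Choose any closing arcs in $\Pi$. By Lemma~\ref{lem:cut}(1), the closed seams generate $H_1(H;\mathbb Z/2)$. So by adding parallel copies in $\Pi$ of some closed seams, we obtain a mod $2$ chain $\lambda$ in $\Pi$ such that $A+\lambda$ is a null-homologous cycle in $H$. Mark the sides which $\lambda$ crosses an odd number of times. Then (1) holds because $\partial\lambda=\partial A$. Each hexagon is a properly embedded disk in $H$, so it meets $A+\lambda$ an even number of times. This is (2).

Adding to $\lambda$ a parallel copy on each side of a closed seam preserves (1) and (2). Each passage of that seam through a hexagon of type $1$ interchanges near and far. At a path vertex, each of $xz$ and $yw$ meets exactly one hexagon of type $1$, and $xw$ meets both. So at a nondegenerate path vertex, the operation on the seam containing $xz$ changes whether the vertex is good. Apply the operation to each closed seam independently with probability $1/2$. Each nondegenerate path vertex is then good with probability $1/2$, and some outcome satisfies (3).
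\end{proof}

Fix such a marking and choose a point on each marked side. In each patch, join the marked points and endpoints of $A$ in pairs by disjoint arcs, in any way. For a tube we allow different points at the two ends of its thin handle, and connect them along the boundary of that handle. The result is an embedded $1$-manifold in $\Pi$ with boundary $\partial A$. Delete its closed components and call the remainder $\mu$. By Lemma~\ref{lem:cut} and Proposition~\ref{prop:core},
\[J=A\cup\mu\]
is the knot $K_i$. It meets each hexagon other than a tube at most twice. Note that $\mu$ may cross open seams, passing outside the corresponding arcs of $A$.

\begin{lemma}\label{lem:tubes}
The arcs $\mu$ pass through every tube. If $H^1,\ldots,H^m$ are the components left after removing the thin handles of the tubes from $H$, then $c(K_i)$ is at most the sum of the numbers of crossings in the separate projections of the $J\cap H^k$.
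\end{lemma}

\begin{proof}
The boundary of a tube $h$ lies in $\Pi$, so it bounds a disk $E_h$ in a $3$-handle of Lemma~\ref{lem:cut}(1). We obtain disjoint shells $(h\cup E_h)\times[0,1]$, each meeting $H$ exactly in a thin handle. Since $A$ crosses each shell three times, $\mu$ must cross it too.

The shells divide $S^3$ into regions $R^k\supset H^k$, arranged in a tree. Each boundary sphere of $R^k$ bounds a ball on its other side, which meets $H^k$ in a hexagon. Keeping $H^k$ fixed, shrink this ball to a small vertical cylinder in the place of the removed thin handle. Then $(R^k,J\cap H^k)$ is described by the projection of $J\cap H^k$ to a copy of $S_0$ with one hole for each adjacent tube.

The gluing maps between the regions are determined up to isotopy by their restrictions to the hexagons, since the $E_h$ are disks. So we may glue the copies of $S_0$ along the boundaries of the holes, matching the gates. This gives a sphere, and the three strands of $A$ match across each gluing circle. The strand of $\mu$ can be moved freely in $E_h\times[0,1]$. We will always place its ends on rims of the gate. If these are different rims, we join them along the part of the gluing circle outside the gate. This gives a diagram of $J$ with no further crossings.
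\end{proof}

\begin{lemma}\label{lem:degenerate}
Let $v$ be a degenerate path vertex through which $\mu$ passes. Leave $v$ by a hexagon of type $2$, and continue through prisms and flat pieces to the next vertex. Either we return to $v$ by its other hexagon of type $2$, or we arrive at a hexagon of type $2$ whose side belongs to a patch of that vertex missed by $\mu$.
\end{lemma}

\begin{proof}
Let $\sigma,\sigma'$ be the sides of the two hexagons of type $2$ at $v$. Each joins the two boundary circles of the annulus around the same closed seam. The component of $\Pi$ containing them is planar. So $\sigma\cup\sigma'$ divides it into two parts, which lie on opposite sides of each of $\sigma,\sigma'$. This component contains a single arc of $\mu$, which misses $\sigma$ and $\sigma'$ because they are unmarked. Hence the arc lies in the part containing the unique patch of $v$. The patches reached through $\sigma$ lie in the other part, until $\sigma'$ is crossed.
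\end{proof}

\section{Counting the crossings}\label{sec:count}

We now specify the marked points and the arcs, and prove Theorem~\ref{thm:main}. Deleting closed components creates no crossings, so we may count before deleting them.

\head{Step 1.} We fix the positions of the strands in the gates.

Give an upper gate coordinates $(s,t)\in[-1,1]^2$, where $t$ is the height. Let $s$ increase toward the heavy rim or, for a balanced gate, toward the right of the oriented diagram $D$. The seams pass through $(\pm1,0)$ and $(0,1)$, and the strands of $A$ lie just inside the open ones. Place the marked points as follows.
\begin{itemize}
\item On a side containing an open rim seam, use the point $(\pm1,0)$ of that seam. For a tube, each adjacent piece may choose either rim.
\item If only the middle seam is open, use $(\varepsilon,1)$ on the near side, for a small $\varepsilon>0$. On the far side use $(-\varepsilon,-1)$, or $(\varepsilon,-1)$ if the gate is balanced.
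\item On any other side, use whichever of $(\pm\frac12,1)$ and $(0,-1)$ it contains.
\end{itemize}
For a lower gate, replace $t$ by $-t$.

Call an unbalanced gate \emph{exceptional} in two situations: it has type $0$ and the two sides next to the light rim are marked; or its middle seam and its heavy rim seam are both open. In either situation two strands at different heights are singled out. To \emph{switch} the gate is to interchange their horizontal order there by a Reidemeister~II move. This puts one new crossing on each side of the gate. We switch all exceptional lower gates of $H$ and no upper gates. If $H$ has a special piece at a lower gate, we do the reverse.

The \emph{cost} of a piece is the number of crossings in the diagram of its own strands, with one adjustment. In a cap of type $3$, the arc from the endpoint of $A$ to a rim crosses the U-turn once. We charge this crossing to the piece on the other side of the gate. Call a gate \emph{charged} if it is switched or leads to such a cap. The gate of a cap is balanced, so each charged gate adds at most $1$ to the cost.

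\head{Step 2.} We estimate the cost of the pieces other than vertices.

\begin{proposition}\label{prop:prisms}
Pieces in bridge boxes and special pieces have cost $0$. A straight prism has cost $0$, or at most $2$ if it has type $3$. A turning prism in a crossing box has cost at most $3$, and at most $1$ if it has type $2$.
\end{proposition}

\begin{proof}
In type $3$ let $\mu$ follow one rim, the fixed one in a turning prism. In a flat piece or a straight prism the strands are then parallel. The gates of a straight prism are both switched or both not, and in the first case the two crossings cancel. Only charges from caps remain. A cap of type $1$ contains a simple U-turn, and the crossing in a cap of type $3$ has been charged elsewhere. In a special piece the spanning arc joins two sides whose points are horizontally adjacent, and there is no switch, so there is no crossing.

In a turning prism the two sides next to the fixed seam interchange their horizontal order, and so do the two moving seams. In each of these pairs one strand stays above the other. So their crossing cancels against a switch of the same pair.

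The only other possible crossing occurs in type $1$, when the open seam is moving. At the gate where this seam is in the middle, there is no crossing if a near point is displaced away from the fixed rim, or a far point toward it. Otherwise there is one.

In a bridge box the fixed rim is light, so these displacements are the right ones. Moreover a pair of strands crosses exactly when both gates are exceptional, and then exactly one gate is switched. So the cost is $0$.

In a crossing box there is at most one crossing besides the charges, so the cost is at most $3$. In type $2$ at most one gate is charged, and it is switched. If there is also a crossing inside the prism, the two cancel.
\end{proof}

\head{Step 3.} We estimate the cost of a vertex.

\begin{proposition}\label{prop:vertex}
The arcs in the vertices can be chosen so that the following hold.
\begin{enumerate}
\item A vertex other than a path vertex has cost at most $6$.
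\item A path vertex has cost at most $8$, and at most $4$ if it is good.
\item If $\mu$ misses a patch of the vertex which contains the side of a hexagon of type $2$, then the cost is at most $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
View the box as a round cylinder, with upper gates $\E,\W$ and lower gates $\N,\So$ at the compass points. The middle seam $\E\W$ is a diameter of the top face. It separates the lakes $a$ (north) and $a'$ (south). The middle seam $\N\So$ is a diameter of the bottom face. It separates the lakes $b$ (east) and $b'$ (west). The other four seams lie at the \emph{corners} $\N\E,\N\W,\So\E,\So\W$. In projection, an open middle seam gives a diameter of $A$. An open corner seam gives a \emph{corner arc} of $A$, which cuts off the corner and the two rim points beside it.

A \emph{terminal} of the top or bottom face is a marked point on that face, or its point at an open corner. A \emph{chord} is a straight segment in one of these faces, joining two terminals and crossing no closed seam. Join the marked points of each patch in pairs, reduce mod $2$, and straighten in each face. This gives disjoint chords, connected to each other and to the marked rim points along the wall at the open corners. If two chords and two rim points meet at one corner, we pair them without a crossing. If no side is marked, we use no chords.

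Before charges, the only possible crossings are these:
\begin{itemize}
\item one between the two diameters, if both are open;
\item at most one between a chord and an open diameter;
\item one between a chord and the corner arc at each corner where the chord ends;
\item at most one between a top chord and a bottom chord, and none if they end at a common corner.
\end{itemize}
Let $x$ be their number and $\rho$ the number of charged gates. The cost is at most $x+\rho$.

In Cases 1--7 there is no tube, so the open seams contain no triangle. Then all charged gates are switched. Hence $\rho\leq2$, and equality requires two opposite gates. A gate of type $1$ is never charged. We list the cases up to the symmetries of the box, including those which interchange top and bottom. The direction of the displacement at a balanced gate will not be used.

\head{Case 1.} The open seams are $k\leq2$ corners.

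Each lake has at most three terminals, hence at most one chord. A lake next to an open corner has only two possible terminals, so its chord ends at that corner. Each of the four pairs of a top and a bottom lake meets at one corner. If that corner is closed, the pair accounts for at most one crossing. If it is open, the pair accounts for at most two, both with the corner arc. Thus
\begin{equation}\label{eq:corners}
x\leq4+k.
\end{equation}
For $k=0$ we have $\rho\leq2$. For $k=1$ we have $\rho\leq1$. For two opposite corners $\rho=0$. If $\N\E$ and $\So\E$ are open, only $\W$ can be switched. If it is, one of $a,a'$ is unmarked at $\W$ and has no chord, so $x\leq5$. In all cases $x+\rho\leq6$.

\head{Case 2.} Only $\E\W$ is open.

There are at most three chords. If there are three, two lie in the same face and are disjoint. So $x\leq5$, which suffices unless $\rho=2$. Then $\N$ and $\So$ are switched, and we may suppose that their light rims are to the east. Both gates are marked in $b$ and on top. By parity, $\E$ and $\W$ are marked on top. Use the top chords from $\E$ to $\N$ and from $\W$ to $\So$. The latter misses the chord in $b$, so $x\leq4$.

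\head{Case 3.} Exactly the two middle seams are open.

There are two chords and two diameters, so $x\leq6$. Also $\rho=0$.

\head{Case 4.} The open seams are $\E\W$ and $\N\E$.

Only $\E$ and $\So$ can be exceptional, so $\rho\leq1$. The possible terminals on top are $\N\E,\W,\So$, and those in $b$ are $\N\E,\So$. So there is at most one chord on top, one in $b$ and one in $b'$. The top chord does not cross the chord in $b$: either they share $\N\E$, or the top chord lies in the western half. This leaves six possible crossings. The three chords may cross the diameter, two of them may cross the corner arc, and the top chord may cross the chord in $b'$.

Suppose all six occur. Then the top chord joins $\W$ to $\N\E$. So $\So$ is marked in $b$ and $b'$, and is not exceptional. Since the top chord crosses the diameter, the near point at $\W$ is displaced to the south. So the north rim is not heavy, and $\E$ is not exceptional. Thus $\rho=0$, and in all cases $x+\rho\leq6$.

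\head{Case 5.} The open seams form a star, say $\E\W,\N\E,\N\W$.

Only $\So$ can have marked sides. If these are $a'$ and one of $b,b'$, use two chords ending at the same corner. Then $x=4$ and $\rho\leq2$.

If they are $b$ and $b'$, use bottom chords from $\So$ to $\N\E$ and to $\N\W$, and the top chord between these corners. Then $x=6$. Either $\rho=0$, or $\E$ and $\W$ are both switched. In the latter event, lift the diameter above all the other strands. This is possible because it does not cross the top chord. Its switched ends lie north of the ends of the corner arcs. Redraw it along the northern boundary of the box, outside the points where the chords turn. It then crosses only the two corner arcs, near $\N$. The chords cross the corner arcs four times, so the cost is again $6$.

\head{Case 6.} The open seams form a $4$-cycle.

No side is marked. So $x\leq1$ and the cost is at most $3$.

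\head{Case 7.} The vertex is a path vertex. There are three possibilities.

(a) Three corners are open. Then $\rho=0$. The proof of \eqref{eq:corners} gives $x\leq7$. At a good vertex, one chord joins the far point to the corner of the near point, so $x=1$.

(b) The open seams are $\N\E,\E\W,\So\W$. At most one of $\E,\W$ has its open rim on the heavy side, so $\rho\leq1$. At a good vertex we use one bottom chord, from $\So$ to $\N\E$ or from $\N$ to $\So\W$, and $x=2$. Otherwise we use the top chord from $\N\E$ to $\So\W$, together with neither or both of those bottom chords. Then $x\leq3+2+2=7$.

(c) The open seams are $\E\W,\N\E,\N\So$. Only $\E$ and $\N$ can be exceptional, so $\rho\leq1$. At a good vertex the marked points at $\W$ and $\So$ lie on the same face. One chord joins them, and $x\leq3$. Otherwise join each of them to $\N\E$. Each chord has at most three crossings, so $x\leq7$.

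This proves (2).

\head{Case 8.} There is a tube, say $\E$. So $\E\W,\N\E,\So\E$ are open.

(a) No other seam is open. Then $\rho\leq1$. If the near side is marked at $\N$ or at $\So$, join it to the tube at their common corner. By parity the other two marked points can be joined using one chord, and $x\leq2$. If the far sides are marked at both $\N$ and $\So$, join them in $b'$. Then $\W$ is marked on top, and we join it to the tube at $\N\E$. This gives $x\leq4$.

(b) The only other open seam is $\N\So$. Then $\rho\leq3$. Join the marked point at $\W$ to the tube at whichever of $\N\E,\So\E$ lies on the same side of $\E\W$. This gives $x=3$.

(c) The only other open seam is a corner, say $\N\W$. Only $\E$ and $\W$ can be charged. If the near side is marked at $\So$, join it to the tube at $\So\E$. Otherwise use the bottom chord from $\So$ to $\N\W$ and the top chord from $\N\W$ to $\N\E$. So $x\leq4$.

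(d) At least five seams are open. There are two or four tubes, and no other side is marked. Join adjacent tubes in pairs at their common corners, which gives $x\leq1$. If the only tubes are $\E$ and $\W$, use the top chord from $\N\E$ to $\N\W$, which gives $x=2$. Here $\rho\leq4$.

In each case $x+\rho\leq6$. This proves (1).

\medskip
For (3), note that the patch in question contains at least three lakes. So does the patch of any tube. Since $\mu$ passes through every tube, the vertex has none. If a chord survives in $\mu$, it lies in the fourth lake, and there are exactly two open seams. Then $x\leq1$, and $\rho\leq1$ by Cases~1 and~4. If no chord survives, then $x=0$ and $\rho\leq2$, unless both diameters are open. In that event $x=1$. Two opposite gates could then be exceptional only if two adjacent corners were open, which would give a tube. So $\rho\leq1$.
\end{proof}

\head{Step 4.} We add up the costs.

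\begin{proof}[Proof of Theorem~\ref{thm:main}]
Carry out the construction in each $H_i$. The projections of different pieces cross only where two straight prisms share a box. By Lemma~\ref{lem:tubes} these crossings may be ignored if either prism has type $3$. Otherwise there are at most four of them. So $\sum c(K_i)$ is at most the sum of the costs, plus $4$ for each box containing two straight prisms of type at most $2$.

We first transfer some cost. For each degenerate path vertex $v$ through which $\mu$ passes, subtract $2$ from its cost. Add $1$ to the first piece in a crossing box beyond each of its two hexagons of type $2$. This piece is not $v$, since no edge of $D$ joins a crossing to itself. A piece receives at most one unit through each of its hexagons of type $2$.

By Lemma~\ref{lem:degenerate} and Proposition~\ref{prop:vertex}(3), a vertex which receives anything had cost at most $2$. It now has cost at most $6$, and at most $4$ if it is a path vertex. So every vertex now has cost at most $6$, except that a nondegenerate path vertex which is not good may have cost up to $8$. Good path vertices still have cost at most $4$. By Proposition~\ref{prop:mark}(3), the average cost of the vertices is at most $6$.

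By Proposition~\ref{prop:prisms}, each turning prism still has cost at most $3$. So a crossing box with turning prisms contributes at most $6$.

A straight prism receives at most one unit. Otherwise, by Lemma~\ref{lem:degenerate}, both units would come from the same vertex. Then $D$ would leave a crossing, pass straight through exactly one other crossing, and return. This contradicts Gauss's parity condition, by which a knot projection passes through an even number of crossings between its two visits to any crossing. Hence a box with straight prisms contributes at most $4+1+1=6$ if neither has type $3$, and at most $2+2$ otherwise.

Bridge boxes and special pieces contribute nothing. There are $c(K)$ crossing boxes, so
\[c(K_1)+\cdots+c(K_n)\leq6\,c(K).\qedhere\]
\end{proof}

\end{document}
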